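# The exact divergence exponent and the minimum randomness of invertible low-divergence coding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schulte, Amjad, Wiegart and Kramer showed that an invertible randomized encoder can imitate an i.i.d. source at rates near its entropy, with exponentially small divergence and a small rate of random bits. We determine the optimal exponent as a function of the message rate and the randomness rate. It is the minimum of two large-deviation terms and an arithmetic term, which is finite exactly when all letter probabilities are algebraic. For all but countably many targets the formula holds for all code sizes, and for the remaining targets it holds for almost all code sizes. We also determine the number of random bits needed for a prescribed divergence, including its leading constant.

## 1. The problem and previous results

Logarithms are natural. Let $Q$ be a non-uniform distribution with full support on an alphabet $\mathcal A$ of size $m$, and put $q=Q^n$. Let $H$ and $V>0$ be the mean and variance of $-\ln Q(A)$ for $A\sim Q$, and let $H_\infty=-\ln\max_aQ(a)$. For a distribution $T$ on $\mathcal A$ put
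$$X(T)=-\sum_aT(a)\ln Q(a)=H(T)+D(T\|Q).$$
The uniform distribution $U$ satisfies $X(U)>\ln m>H$.

An *$(n,K,M)$ code* is a map $f:[K]\times[M]\to\mathcal A^n$ for which the sets $\mathcal S_w=f(\{w\}\times[M])$ are disjoint. The message $w$ can therefore be recovered without error. Let $P$ be the law of $f(W,Z)$ for independent uniform $W$ and $Z$, and define
$$D_n(K,M)=\min_f D(P\|q).$$
This is the invertible low-divergence (ILD) model of [1], where $B$ random bits correspond to $M=2^B$. We write $N=KM$ and $q_w=q(\mathcal S_w)$. A sequence $(K_n,M_n)$ *has rates* $(R,\rho)$ if $\frac1n\ln K_n\to R$ and $\frac1n\ln M_n\to\rho$.

**ILD coding.** The main theorem of [1] (Theorem 2) gives exponentially decaying divergence at rates arbitrarily close to $(H,0)$. For $R=(1-\epsilon)H-\gamma$ and $\rho=2(H-R)$, its proof gives the exponent $\min\{2Q_{\min}^2\epsilon^2,\gamma\}$. I know of no later improvement and no matching converse.

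**No randomness.** For $M=1$ the least divergence grows as $\frac12\ln n$. This is due to Schulte and Geiger [2] for binary alphabets and to Kramer [3] in general. Diedolo and Kramer [4] extend it to some sources with memory.

**Related problems.** An ILD code must both split the source into nearly equiprobable parts (extraction) and synthesize it from uniform randomness (resolvability). These tasks have been studied separately.

- Hayashi [5, Theorem 4] found the optimal variational-distance exponent of extraction above a critical rate. In that range it equals $E_1$ below.
- Regula and Cheng [6] found the extraction exponent at all rates for a class of universal hash families, which do not depend on the source.
- He, Pradhan and Winter [7] observed that noiseless soft-covering exponents differ for rational and irrational targets. They obtained an exact exponent at all rates in a modified problem with non-uniform messages.
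- Second-order rates for the separate tasks are in [8, 9].

## 2. New results

With $\min\emptyset=\infty$, define
$$E_1(R)=\min_{T:\,X(T)\le R}D(T\|Q),\qquad E_2(\tau)=\min_T\big\{D(T\|Q)+2(\tau-X(T))^+\big\}.$$

If some $Q(a)$ is transcendental, put $h(R)=\infty$. Otherwise let $F\subset\mathbb R$ be the number field generated by the $Q(a)$. For an embedding $\sigma:F\to\mathbb C$ put $|x|_\sigma=|\sigma x|$. For a prime ideal $\mathfrak p$ put $|x|_{\mathfrak p}=(\mathrm N\mathfrak p)^{-\operatorname{ord}_{\mathfrak p}x}$. Let $\mathcal V$ be the finite set consisting of all embeddings other than the identity and all primes at which some $Q(a)$ is not a unit. Define
$$f_v(T)=\sum_aT(a)\ln|Q(a)|_v+\begin{cases}H(T)-R,&v\text{ an embedding},\\0,&v\text{ a prime},\end{cases}$$
$$h(R)=\sum_{v\in\mathcal V}\ \max_{T:\,H(T)\ge R}f_v(T).$$
Finally, put
$$\boxed{E(R,\rho)=\min\{E_1(R),\ E_2(R+\rho),\ E_3(R)\},\qquad E_3(R)=2\,(h(R)-R).}$$

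**Theorem 1 (exact exponent).** Let $0<R<H<R+\rho$. In (b) and (c), assume also that $R\ne H_\infty$.

**(a)** Every sequence with rates $(R,\rho)$ satisfies $\liminf-\frac1n\ln D_n(K_n,M_n)\ge E(R,\rho)$.

**(b)** For every $\varepsilon>0$, all but a vanishing fraction of the integer pairs $(K,M)\in[e^{nR},2e^{nR}]\times[e^{n\rho},2e^{n\rho}]$ satisfy
$$\Big|-\tfrac1n\ln D_n(K,M)-E(R,\rho)\Big|\le\varepsilon.$$

**(c)** In each of the following cases, every sequence with rates $(R,\rho)$ satisfies $-\frac1n\ln D_n(K_n,M_n)\to E(R,\rho)$:

1. $R+\rho\le X(U)$. Here $E=\min\{E_1,E_2\}$.
2. Some $Q(a)$ is transcendental.
3. $Q=(u/d,v/d)$ in lowest terms, $d$ is not a power of two, and $K_n,M_n$ are powers of two.

Case 1 covers every target near the point $(H,0)$ studied in [1]. At rates $(H-\delta,2\delta)$, the optimal exponent is asymptotic to $\delta^2/(2V)$ as $\delta\to0$. For the example $Q=(0.11,0.89)$ of [1] this is about $1.17\delta^2$, whereas the exponent proved there is at most about $0.20\delta^2$.

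The arithmetic term is needed. If $Q$ is algebraic, $R<H_\infty$ and $\rho$ is large, then $E=E_3$. In case 3 one has $h(R)=\ln d-p\ln(uv)$, where $p<1/2$ has binary entropy $R$.

The exceptional pairs in (b) can also occur. Take $Q=(\frac12,\frac14,\frac14)$ and powers of two with $K\le2^n$ and $KM\ge4^n$. The strings, in decreasing order of probability, fill $K$ bins exactly, and every probability is a multiple of $1/N$. Hence $D_n(K,M)=0$.

The next two theorems treat vanishing randomness rate and hold for every $Q$. Let $\Phi$ be the standard normal distribution function.

**Theorem 2 (second order).** Suppose that
$$\frac{\ln K_n-nH}{\sqrt{nV}}\to a,\qquad\frac{\ln(K_nM_n)-nH}{\sqrt{nV}}\to b,\qquad-\infty\le a\le b\le\infty.$$
Then $D_n(K_n,M_n)\to-\ln(\Phi(b)-\Phi(a))$. Consequently, for fixed $\delta>0$, the least $\ln M$ for which some $K$ gives $D_n(K,M)\le\delta$ is
$$2\,\Phi^{-1}\!\Big(\frac{1+e^{-\delta}}2\Big)\sqrt{nV}+o(\sqrt n).$$

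In particular, vanishing divergence is possible with $B_n$ random bits if and only if $B_n/\sqrt n\to\infty$. Sufficiency can also be extracted from the proof in [1]. The necessity and the constant are new.

**Theorem 3 (any number of random bits).** For large $n$, uniformly in $M\ge1$,
$$\min_KD_n(K,M)=\Big(\ln\frac{\sqrt n}{1+\ln M}\Big)^++O(1).$$

The case $M=1$ is the scaling law of [2, 3].

## 3. Tools

**Types.** For an $n$-type $T$, let $\mathcal C_T$ be its type class and $q_T=e^{-nX(T)}$ the probability of each string in it. There are at most $J=(n+1)^m$ types, and $J^{-1}e^{nH(T)}\le|\mathcal C_T|\le e^{nH(T)}$. Thus $q(\mathcal C_T)=e^{-nD(T\|Q)+o(n)}$.

**Tilts.** Let $Q_s=Q^{1-s}e^{-\psi(s)}$, where $\psi(s)=\ln\sum_aQ(a)^{1-s}$. Then $Q_0=Q$, $Q_1=U$, and $X(Q_s)=\psi'(s)$ is strictly increasing. Put $\tau_c=X(Q_2)$. For $0\le s\le2$,
$$D(T\|Q)+2(\tau-X(T))^+\ge D(T\|Q)+s(\tau-X(T))=D(T\|Q_s)+s\tau-\psi(s).$$
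Checking equality at $T=Q_s$ gives
$$E_2(\tau)=\begin{cases}D(Q_s\|Q),\text{ where }X(Q_s)=\tau,&H<\tau\le\tau_c,\\D(Q_2\|Q)+2(\tau-\tau_c),&\tau>\tau_c.\end{cases}\tag{1}$$

**Two lower bounds.** We have $t\ln t-t+1\ge(\sqrt t-1)^2\ge\frac19\min\{1,|t-1|\}^2$. Hence every code satisfies
$$D(P\|q)\ge\frac19\sum_xq(x)\min\Big\{1,\Big|\frac{P(x)}{q(x)}-1\Big|\Big\}^2.\tag{2}$$
Merging each $\mathcal S_w$ into one point and using data processing also gives
$$D(P\|q)\ge\sum_w\big(\sqrt{q_w}-K^{-1/2}\big)^2\ge\frac1{9K}\sum_w\min\{1,|Kq_w-1|\}^2.\tag{3}$$

**Greedy packing.** The greedy rule puts each successive string into a bin of least current mass. At the end, the bin masses differ by at most the probability of the last string placed in a fullest bin. With the strings in decreasing order this is Graham's rule [10], called MLF in [1].

**From bins to codes.** The next lemma uses systematic sampling [11]. Put $\Lambda(y)=y\ln(1/y)$ for $0<y<1$ and $\Lambda(y)=1/(4y)$ for $y\ge1$.

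**Lemma 4.** Take $K$ disjoint nonempty sets of strings, with masses $q_w$. For $x$ in the $w$-th set put $y(x)=Mq(x)/q_w$, so that $\sum_xy(x)=N$. Then
$$D_n(K,M)\le\frac1K\sum_w\ln\frac1{Kq_w}+\frac1N\sum_x\Lambda(y(x)).$$

*Proof.* For each $w$, tile $[0,M)$ by half-open intervals of lengths $y(x)$, one for each $x$ in the $w$-th set. Draw $u$ uniformly from $[0,1)$, and let $f(w,z)$ be the string whose interval contains $z-1+u$. The number $k(x)$ of seeds sent to $x$ is $\lfloor y(x)\rfloor$ or $\lceil y(x)\rceil$, and its mean is $y(x)$. Since $P(x)=k(x)/N$,
$$D(P\|q)=\frac1K\sum_w\ln\frac1{Kq_w}+\frac1N\sum_xk(x)\ln\frac{k(x)}{y(x)}.$$
If $y<1$, then $\mathbb E[k\ln(k/y)]=y\ln(1/y)$. If $y\ge1$, then $\mathbb E[k\ln(k/y)]\le\mathbb E[k(k/y-1)]=\operatorname{Var}(k)/y\le1/(4y)$. Some value of $u$ does at least as well as the average. ∎

**Number theory.** Write $\|y\|$ for the distance from $y$ to the nearest integer. In the algebraic case, let $\nu=[F:\mathbb Q]$ and let $\mathcal O$ be the ring of integers of $F$. Taking $T=U$ in every term of $h(R)$ and applying the product formula gives
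$$h(R)\ge X(U)>H.\tag{4}$$

We use three published results.

- **Minkowski's theorem** [12, Theorem I.5.3, extended to fractional ideals by scaling]. There is a constant $c_F$ with the following property. If $\mathfrak a$ is a nonzero fractional ideal and the numbers $r_\sigma=r_{\bar\sigma}>0$ satisfy $\prod_\sigma r_\sigma>c_F\mathrm N\mathfrak a$, then some nonzero $\omega\in\mathfrak a$ has $|\sigma\omega|\le r_\sigma$ for all $\sigma$.
- **The divisor bound.** An integer $j$ has $|j|^{o(1)}$ divisors as $|j|\to\infty$.
- **A consequence of Ridout's theorem** (the rational case of the Main Theorem of [13]). Let $\Gamma\subset\mathbb Q^\times$ be a finitely generated group and let $\varepsilon>0$. Only finitely many non-integers $y>1$ in $\Gamma$ satisfy $\|y\|<(\text{numerator of }y)^{-\varepsilon}$. This is used only for case 3.

Recall also that the fractional ideal $\mathfrak a$ generated by nonzero elements $u_i$ satisfies $1/\mathrm N\mathfrak a=\prod_{\mathfrak p}\max_i|u_i|_{\mathfrak p}$.

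## 4. How finely a bin can be adjusted

The construction holds some strings in reserve, packs the others greedily, and uses the reserve to cancel the remaining imbalance. This section shows how precise that cancellation can be.

Let $\frac1n\ln K\to R\in(0,H)$, and define
$$B_T=\Big\lfloor\frac{|\mathcal C_T|}{8K}\Big\rfloor,\qquad\mathcal D=\Big\{\sum_Tc_Tq_T:\ c_T\in\mathbb Z,\ |c_T|\le B_T\Big\}.$$

**Proposition 5.** Let $H<h'<h(R)$ and $\eta>0$. For large $n$, every real $z$ with $|z|\le e^{-n(H+\eta)}$ is within $e^{-nh'}$ of $\mathcal D$.

### 4.1 Transcendental targets

For a polynomial $p$, let $|p|_1$ be the sum of the absolute values of its coefficients.

**Lemma 6.** Let $\theta\in(0,1)$ be transcendental and let $\varepsilon,C>0$. For large $n$, every $z\in[-1,1]$ is within $e^{-Cn}$ of $p(\theta)$ for some integer polynomial $p$ with $\deg p\le\varepsilon n$ and $|p|_1\le e^{\varepsilon n}$.

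*Proof.* Fix an integer $d\ge\max\{4,6C/\varepsilon\}$. There are $2^{d^2}$ polynomials of degree less than $d$ with coefficients in $\{0,\dots,2^d-1\}$. Their values at $\theta$ are distinct and lie in $[0,d2^d]$. By the pigeonhole principle, the difference $g$ of some two of them satisfies
$$|g|_1\le4^d,\qquad0<\gamma:=g(\theta)\le\frac{d2^d}{2^{d^2}-1}\le e^{-d^2/3}.$$
Put $l=\lceil Cn/\ln(1/\gamma)\rceil$. Then $dl\le\varepsilon n/2+d$.

By symmetry assume $z\ge0$. The greedy expansion in powers of $\gamma$ gives integers $0\le z_k\le1/\gamma$ with
$$\Big|z-\sum_{k=1}^lz_k\gamma^k\Big|\le\gamma^l\le e^{-Cn}.$$
Take $p=\sum_kz_kg^k$. Its degree is at most $dl$, and $|p|_1\le l\gamma^{-1}4^{dl}=O(n2^{\varepsilon n})$. ∎

Suppose some $Q(a)$ is transcendental. Since $1/Q(a)=\sum_bQ(b)/Q(a)$, some ratio of letter probabilities is transcendental. Fix such a ratio $\theta=Q(a)/Q(b)<1$. Given a type $T^0$, let $T^j$ be obtained by changing $j$ letters $b$ into $a$. Then
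$$q_{T^j}=q_{T^0}\,\theta^j.\tag{5}$$

*Proof of Proposition 5 in this case.* Choose $n$-types $T^0\to Q$. For small $\varepsilon$ and large $n$, all $T^j$ with $j\le\varepsilon n$ exist and have $H(T^j)\ge R+2\varepsilon$. Hence $B_{T^j}\ge e^{\varepsilon n}$. Also $|z|\le q_{T^0}$ for large $n$. Apply Lemma 6 to $z/q_{T^0}$ with $C=h'$. By (5), $q_{T^0}p(\theta)$ lies in $\mathcal D$, and it is within $e^{-nh'}$ of $z$. ∎

### 4.2 Algebraic targets

Embed $F$ in the real algebra
$$F_{\mathbb R}=\{(x_\sigma)\in\mathbb C^\nu:x_{\bar\sigma}=\overline{x_\sigma}\},$$
with the maximum norm $|\cdot|_\infty$. The ring $\mathcal O$ is a full lattice in it.

Because $\sum_aQ(a)=1$, the $\mathbb Q$-span of the degree-$k$ monomials in the $Q(a)$ increases with $k$. It therefore equals $F$ for some fixed $k$. Fix a basis of $\mathcal O$ and a positive integer $\Delta$ such that:

- $\Delta$ times each basis element is an integer combination of the degree-$k$ monomials;
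- $\Delta Q(a)/Q(b)\in\mathcal O$ for all $a,b$.

Choose $c_0$ so that every point of $F_{\mathbb R}$ is within $c_0$ of $\Delta\mathcal O$, and hence of $\mathcal O$.

*Step 1: a path of types.* By concavity of entropy, $\{T:H(T)>R\}$ is dense in $\{T:H(T)\ge R\}$. So we can choose $\varepsilon>0$ and distributions $T_v$, with $T_{\bar\sigma}=T_\sigma$, such that
$$H\ge R+3\varepsilon,\qquad H(T_v)\ge R+3\varepsilon,\qquad\sum_{v\in\mathcal V}f_v(T_v)>h'+\nu\varepsilon.$$
Follow the polygonal path from $Q$ through all the $T_v$, to within $o(1)$, by $(n-k)$-types $T^0,\dots,T^L$. We can arrange that $L=O(n)$ and that consecutive types differ by changing one letter. Then $T^0\to Q$ and $T^{i(v)}\to T_v$ for suitable indices with $i(\bar\sigma)=i(\sigma)$. By concavity, $H(T^i)\ge R+2\varepsilon$ for all $i$ when $n$ is large. Put $i(\mathrm{id})=0$ and
$$u_i=\Delta\prod_aQ(a)^{(n-k)T^i(a)},\qquad b_i=e^{n(H(T^i)-R-\varepsilon)},\qquad\mathfrak a=\sum_iu_i\mathcal O.$$

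*Step 2: approximation in $\mathfrak a$.* Put $r_{\mathrm{id}}=e^{-nh'}$, and put $r_\sigma=b_{i(\sigma)}|\sigma u_{i(\sigma)}|$ for $\sigma\ne\mathrm{id}$. Then
$$\frac{\prod_\sigma r_\sigma}{\mathrm N\mathfrak a}\ge\exp\Big(n\Big[\sum_vf_v(T_v)-(\nu-1)\varepsilon-h'\Big]-o(n)\Big)\to\infty.$$
Minkowski's theorem gives a nonzero $\omega\in\mathfrak a$ with $|\sigma\omega|\le r_\sigma/c_0$ for all $\sigma$.

Let $\tilde z\in F_{\mathbb R}$ have identity coordinate $z$ and all other coordinates zero. Round $\tilde z/\omega$ to $\mathcal O$ and multiply by $\omega$. This gives $y\in\mathfrak a$ with
$$|y-z|\le e^{-nh'},\qquad|\sigma y|\le r_\sigma\quad(\sigma\ne\mathrm{id}).$$
It remains to show that $y\in\mathcal D$.

*Step 3: small coefficients in $F_{\mathbb R}$.* Let $\beta_i\in F_{\mathbb R}$ have $\sigma$-coordinate $\sigma y/\sigma u_i$ if $i=i(\sigma)$, and zero otherwise. Then $y=\sum_i\beta_iu_i$ and $|\beta_i|_\infty\le b_i$. For the identity coordinate, this bound follows from $|y|/u_0\le e^{o(n)}\le b_0$.

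*Step 4: small coefficients in $\mathcal O$.* Since $y\in\mathfrak a$, we can also write $y=\sum_i\alpha_iu_i$ with $\alpha_i\in\mathcal O$. Define
$$\gamma_i=u_i^{-1}\sum_{j\le i}(\alpha_j-\beta_j)u_j,$$
so that $\gamma_L=0$. Choose $\kappa_i\in\Delta\mathcal O$ with $|\gamma_i-\kappa_i|_\infty\le c_0$ and $\kappa_L=0$. Omitting terms of index $-1$, put
$$\alpha_i'=\alpha_i-\kappa_i+\kappa_{i-1}u_{i-1}/u_i.$$
Each $u_{i-1}/u_i$ is a ratio $Q(a)/Q(b)$, so $\alpha_i'\in\mathcal O$. Telescoping gives $\sum_i\alpha_i'u_i=y$. Moreover,
$$\alpha_i'-\beta_i=(\gamma_i-\kappa_i)-(\gamma_{i-1}-\kappa_{i-1})u_{i-1}/u_i$$
has bounded norm. Thus $|\alpha_i'|_\infty=O(b_i)$.

Expand $\alpha_i'$ in the fixed basis of $\mathcal O$. By the choice of $\Delta$, the number $\alpha_i'u_i$ is an integer combination of numbers $q_T$, where the $n$-types $T$ are within $O(1/n)$ of $T^i$ and the coefficients are $O(b_i)$. Summing over $i$ gives $y=\sum_Tc_Tq_T$ with integers $c_T$ satisfying
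$$|c_T|\le e^{n(H(T)-R-\varepsilon)+o(n)}\le|\mathcal C_T|/(8K).$$
Hence $y\in\mathcal D$. ∎

## 5. Achievability

**Proposition 7.** Let $\frac1n\ln K\to R\in(0,H)$ and $H<h'<h(R)$. For large $n$, the set $G=\{x:q(x)\le1/(8K)\}$ can be partitioned into $K$ bins with
$$|q_w-q(G)/K|\le2e^{-nh'}\quad\text{for all }w.$$

*Proof.* **Reserve.** Set aside $2KB_T$ strings of each type $T$. This is at most a quarter of each class. The reserved strings lie in $G$, because $B_T\ge1$ implies $q_T\le1/|\mathcal C_T|\le1/(8K)$.

**Pack.** Pack the rest of $G$ greedily, in decreasing order of probability. Call the resulting masses $\ell_w$. Choose $s>0$ with $D(Q_s\|Q)<(H-R)/2$, and then choose
$$0<\eta<\min\{(H-R)/2,\ X(Q_s)-H\}.$$
We claim that the $\ell_w$ differ by at most $t=e^{-n(H+\eta)}$ for large $n$.

Let $u$ be the probability of the last string placed in a fullest bin, and let $\ell$ be the mass of that bin just before. It suffices to show that $u\le t$. At that moment all bins have mass at least $\ell$, and at the end all have mass at most $\ell+u$. Every unreserved string of probability less than $u$ is placed later. Hence
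$$\tfrac34\,q\{x:q(x)<u\}\le Ku\le\tfrac18.\tag{6}$$
By the law of large numbers, (6) forces $u\le e^{-n(H-\eta)}$ for large $n$. Therefore $Ku\le e^{-n(H-R-\eta)+o(n)}$. If $u>t$, a type tending to $Q_s$ makes the left side of (6) at least $e^{-nD(Q_s\|Q)-o(n)}$. This is impossible because $D(Q_s\|Q)<H-R-\eta$. The claim follows.

**Correct.** Let $\bar\ell$ be the average of the $\ell_w$. Order the bins so that all partial sums $z_w=\sum_{j\le w}(\ell_j-\bar\ell)$ lie in $[-t,t]$. To do so, choose next a nonpositive deviation when the current sum is nonnegative, and a positive deviation otherwise. Note that $z_0=z_K=0$.

By Proposition 5 there are integers $|c_{w,T}|\le B_T$ with
$$\Big|\sum_Tc_{w,T}q_T-z_w\Big|\le e^{-nh'},\qquad c_{0,T}=c_{K,T}=0.$$
Give bin $w$ exactly $2B_T-c_{w,T}+c_{w-1,T}\ge0$ reserved strings of type $T$. These numbers sum over $w$ to $2KB_T$, so the reserve is used exactly. Every bin now has mass within $2e^{-nh'}$ of $\bar\ell+2\sum_TB_Tq_T=q(G)/K$. ∎

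**Proof of Theorem 1(a).** Apply Lemma 4 to this partition, and put $\pi=q(G)$. The method of types and compactness give $1-\pi\le e^{-nE_1(R)+o(n)}$. If $R<H_\infty$, then $\pi=1$ for large $n$.

Write $Kq_w=\pi(1+e_w)$. Then $\sum_we_w=0$ and $|e_w|\le2Ke^{-nh'}/\pi\to0$. Since $-\ln(1+e)\le-e+e^2$ for $|e|\le\frac12$,
$$\frac1K\sum_w\ln\frac1{Kq_w}\le-\ln\pi+\max_we_w^2\le e^{-nE_1(R)+o(n)}+e^{-2n(h'-R)+o(n)}.$$
Next, $y(x)$ is within a factor of 2 of $Nq(x)$, and $y(x)\ge Q_{\min}^n$. Thus $\Lambda(y(x))\le O(n)\min\{Nq(x),1/(Nq(x))\}$. Summing over types,
$$\frac1N\sum_x\Lambda(y(x))\le O(n)\sum_Tq(\mathcal C_T)\min\{1,(Nq_T)^{-2}\}\le e^{-nE_2(R+\rho)+o(n)}.$$
Now let $h'\uparrow h(R)$. ∎

## 6. Converse

Put $\tau=R+\rho$. Every code satisfies $P(x)\le1/K$ and $NP(x)\in\mathbb Z$. To prove "the bound $E_i$" means to prove that $\limsup-\frac1n\ln D_n\le E_i$.

### 6.1 The bound $E_1$

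There is nothing to prove if $R<H_\infty$. Let $R>H_\infty$ and take $T$ with $X(T)<R$. Strings whose types tend to $T$ have $P(x)/q(x)\le1/2$ for large $n$. By (2), $D_n\ge e^{-nD(T\|Q)-o(n)}$. Such $T$ are dense in $\{T:X(T)\le R\}$, so the bound $E_1$ holds for every sequence.

### 6.2 The bound $E_2$

Suppose first that $\tau\le\tau_c$. Write $\tau=X(Q_s)$ and take $s'>s$. Strings whose types tend to $Q_{s'}$ have $Nq(x)\le1/2$ for large $n$, so $P(x)/q(x)$ is either $0$ or at least $2$. By (2), $D_n\ge e^{-nD(Q_{s'}\|Q)-o(n)}$. Letting $s'\downarrow s$ and using (1) proves the bound $E_2$ for every sequence.

Now suppose that $\tau>\tau_c$. For every type with $y_T:=Nq_T\ge1$, inequality (2) gives
$$D_n(K,M)\ge\tfrac19\,q(\mathcal C_T)\,y_T^{-2}\,\|y_T\|^2.\tag{7}$$
Choose types $T^0\to Q_2$ and write $y_0=y_{T^0}$. Then $y_0=e^{n(\tau-\tau_c)+o(n)}$. By (1),
$$q(\mathcal C_{T^0})\,y_0^{-2}=e^{-nE_2(\tau)+o(n)}.$$
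It remains to control the distance to the integers.

*Any target, almost all $M$.* Fix $K\in[e^{nR},2e^{nR}]$, and put $\omega=Kq_{T^0}$ and $M_0=e^{n\rho}$. Uniformly in $K$, we have $\omega\to0$ and $\omega M_0\to\infty$. The number of $M\in[M_0,2M_0]$ with $\|\omega M\|<1/n$ is at most
$$(\omega M_0+2)\Big(\frac2{n\omega}+1\Big)=o(M_0).$$
For all other $M$, (7) gives the bound $E_2$.

*Transcendental target, every sequence.* The principle that $\|y\theta^j\|$ can stay very small only for algebraic $\theta$ goes back to Thue and Pisot. Lemma 6 supplies the form we need.

Use the types (5), starting from this $T^0$, for $j\le\varepsilon n$. Take $\varepsilon$ so small that these types exist and all $y_{T^j}\ge1$. Apply Lemma 6 with $z=1/(2y_0)$ and $C=\tau$. Then $|y_0p(\theta)-\frac12|\le y_0e^{-\tau n}\to0$. For large $n$ this gives
$$\tfrac14\le\|y_0p(\theta)\|\le e^{\varepsilon n}\max_{j\le\varepsilon n}\|y_{T^j}\|.$$
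Apply (7) at a maximizing $j$ and let $\varepsilon\downarrow0$. Continuity of $X$ and $D(\cdot\|Q)$ gives the bound $E_2$.

*Case 3.* Here $y_0=Nu^jv^{n-j}/d^n$ lies in the group generated by $2,u,v,d$. It is not an integer, because $d$ has an odd prime factor and is coprime to $uv$. It tends to infinity and has numerator $e^{O(n)}$. The consequence of Ridout's theorem gives $\|y_0\|\ge e^{-o(n)}$, and (7) gives the bound $E_2$.

### 6.3 The bound $E_3$

Let $Q$ be algebraic. Let $\frac1n\ln K_0\to R$ and $K\in[K_0,2K_0]$. Call a message $w$ *ordinary* if
$$|\mathcal S_w\cap\mathcal C_T|\le2J|\mathcal C_T|/K\quad\text{for all }T.$$
The sets $\mathcal S_w$ are disjoint, so each type excludes at most $K/(2J)$ messages. At least half the messages are therefore ordinary.

An ordinary message uses only types in $\mathcal T=\{T:|\mathcal C_T|\ge K_0/(2J)\}$. Put
$$\mathfrak b=\sum_{T\in\mathcal T}q_T\mathcal O,\qquad r_\sigma=\frac{2J}{K_0}\sum_{T\in\mathcal T}|\mathcal C_T|\,|\sigma q_T|.$$
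For ordinary $w$ we have $q_w\in\mathfrak b$ and $|\sigma q_w|\le r_\sigma$. All $T\in\mathcal T$ have $H(T)\ge R-o(1)$, so compactness gives
$$\frac1{\mathrm N\mathfrak b}\prod_{\sigma\ne\mathrm{id}}r_\sigma\le e^{nh(R)+o(n)}.\tag{8}$$

*Almost all $K$.* Fix $\varepsilon>0$. By (8) and Minkowski's theorem, for large $n$ there is a nonzero $\xi\in\mathfrak b^{-1}$ with
$$|\xi|\le e^{n(h(R)+\nu\varepsilon)},\qquad|\sigma\xi|\le e^{-\varepsilon n}/r_\sigma\quad(\sigma\ne\mathrm{id}).$$
This $\xi$ depends on $K_0$, but not on $K$ or on the code. For ordinary $w$, the number $\xi q_w$ is an algebraic integer, so its trace is an integer. Hence
$$\|\xi q_w\|\le(\nu-1)e^{-\varepsilon n}.\tag{9}$$

We also need a lower bound on $|\xi|$. Take $T\in\mathcal T$ tending to $Q$. Then $\xi q_T$ is a nonzero algebraic integer, and $|\sigma(\xi q_T)|\le1$ for $\sigma\ne\mathrm{id}$. Its norm has modulus at least 1. Thus $|\xi|\ge1/q_T=e^{nH-o(n)}$, and $|\xi|/K_0\to\infty$.

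Call $K$ *bad* if $\|\xi/K\|<\nu e^{-\varepsilon n}$. A bad $K$ divides an integer within $2\nu K_0e^{-\varepsilon n}$ of $\xi$. Such an integer is nonzero and has size $e^{O(n)}$, so it has $e^{o(n)}$ divisors. Since $R>0$, the number of bad $K$ is at most
$$(4\nu K_0e^{-\varepsilon n}+1)\,e^{o(n)}=o(K_0).$$
If $K$ is not bad, (9) shows that every ordinary $w$ satisfies
$$|q_w-1/K|\ge e^{-\varepsilon n}/|\xi|\ge e^{-n(h(R)+(\nu+1)\varepsilon)}.\tag{10}$$
By (3), $D_n(K,M)\ge e^{-n(E_3(R)+2(\nu+1)\varepsilon)-o(n)}$ for every $M$.

*Case 3.* Take $K_0=K$. The types in $\mathcal T$ have $q_T=u^jv^{n-j}/d^n$ with $j_1\le j\le n-j_1$, where $j_1\ge1$ for large $n$. Thus $\mathfrak b^{-1}$ is generated by $\xi=d^n/(uv)^{j_1}$. By (8), $\xi\le e^{nh(R)+o(n)}$, and as above $\xi/K\to\infty$.

The number $\xi/K$ is not an integer, because $uv>1$ is coprime to $d$. The consequence of Ridout's theorem gives $\|\xi/K\|\ge e^{-o(n)}$. For ordinary $w$ we have $\xi q_w\in\mathbb Z$, so $|q_w-1/K|\ge e^{-nh(R)-o(n)}$. Now (3) gives the bound $E_3$.

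### 6.4 Proof of Theorem 1(b) and (c)

Part (a) holds for all sequences, so it holds uniformly over the pairs in (b). Together with Sections 6.1–6.3, this proves (b) and cases 2 and 3 of (c).

In case 1 we have $\tau\le X(U)<\tau_c$, so the bounds $E_1$ and $E_2$ hold for every sequence. Taking $T=U$ in the definition of $E_2$ and using (4),
$$E_2(\tau)\le X(U)-\ln m<h(R)-R\le E_3(R).$$
Thus $E=\min\{E_1,E_2\}$, which proves case 1. ∎

**A consequence for extraction.** If $0<R<H_\infty$, Proposition 7 partitions all of $\mathcal A^n$. Inequality (10) applies to any partition. Hence the least possible value of $\max_w|q_w-1/K|$ is $e^{-nh(R)+o(n)}$ for algebraic $Q$ and almost all $K$. For every other $Q$ it decays faster than any exponential.

## 7. Few random bits

Write $\iota(x)=-\ln q(x)$. Under $q$, this is a sum of $n$ i.i.d. bounded variables with mean $H$ and variance $V$. Every code satisfies $1/N\le P(x)\le1/K$ on the support of $P$.

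**Proof of Theorem 2.** Put $\gamma=n^{1/4}$ and $\pi=\Phi(b)-\Phi(a)$.

*Converse.* Let $G_-=\{\iota<\ln K-\gamma\}$ and $G_+=\{\iota>\ln N+\gamma\}$, and let $G$ consist of the remaining strings. The central limit theorem gives $q(G)\to\pi$. On $G_-$ we have $P\le e^{-\gamma}q$, so $P(G_-)\to0$. On $G_+\cap\operatorname{supp}P$ we have $P\ge e^\gamma q$. The log-sum inequality gives
$$D(P\|q)\ge P(G)\ln\frac{P(G)}{q(G)}+P(G_-)\ln P(G_-)+\gamma P(G_+).$$
The first two terms are bounded below. Along any subsequence with bounded divergence, therefore, $P(G_+)\to0$ and $P(G)\to1$. Hence $\liminf D_n\ge-\ln\pi$, including when $\pi=0$.

*Achievability.* Assume $\pi>0$. Pack the set $G'=\{\ln K+\gamma\le\iota\le\ln N-\gamma\}$ greedily. Then $q(G')\to\pi$ and $|Kq_w-q(G')|\le e^{-\gamma}$. In Lemma 4 we have $y(x)\ge e^\gamma/2$, so $\Lambda(y(x))\le e^{-2\gamma}y(x)$. It follows that $D_n\le-\ln\pi+o(1)$.

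*The least $\ln M$.* For a fixed width $b-a=\lambda$, the maximum of $\Phi(b)-\Phi(a)$ is $2\Phi(\lambda/2)-1$, attained at $a=-b$. This choice shows that any $\lambda>2\Phi^{-1}((1+e^{-\delta})/2)$ suffices. Passing to subsequences on which the limits $a$ and $b$ exist shows that no $\lambda$ below this threshold does. ∎

**Proof of Theorem 3.** *Lower bound.* By the Berry–Esseen theorem, $\iota$ lies in any given interval of length $1+\ln M$ with $q$-probability at most $\beta=C(1+\ln M)/\sqrt n$, where $C$ depends only on $Q$.

On the support of $P$ put $Y=\ln(P/q)$. If $s-1<Y(x)\le s$, then $\iota(x)\in(s-1+\ln K,\ s+\ln N]$. Hence $P(s-1<Y\le s)\le\beta e^s$. Summing a geometric series gives $P(Y\le s)\le2\beta e^s$. With $s_0=-\ln(2\beta)$,
$$D(P\|q)=\mathbb E_PY\ge s_0-\int_{-\infty}^{s_0}P(Y\le s)\,ds\ge s_0-1.$$
Together with $D\ge0$, this is the lower bound.

*Upper bound.* Put $\ell=\ell_0+\ln M$ and $G=\{nH\le\iota\le nH+\ell\}$. For a large constant $\ell_0$ and large $n$, the Berry–Esseen theorem gives
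$$\pi:=q(G)\ge c\min\{1,\ell/\sqrt n\},$$
with $c>0$ independent of $M$. Take $K=\lfloor\pi e^{nH}/2\rfloor\ge\pi e^{nH}/4$ and pack $G$ greedily. Every string in $G$ has probability at most $e^{-nH}\le\pi/(2K)$, so
$$\frac\pi{2K}\le q_w\le\frac{3\pi}{2K}\le6e^{-nH}.$$
Thus $y(x)\ge e^{-\ell_0}/6$, and so $\Lambda(y(x))=O(y(x))$. Lemma 4 gives $D_n(K,M)\le\ln(2/\pi)+O(1)$. ∎

## 8. Scope

The constructions are not claimed to be computationally efficient. The converse in Theorem 1 omits the single rate $R=H_\infty$, where $E_1$ jumps. For algebraic targets with $R+\rho>X(U)$, special code sizes can have a larger exponent than $E(R,\rho)$, and I do not classify them.
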